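\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Uniform heat kernel bounds for Keller-Segel particles]{Heat kernel bounds for Keller-Segel particles, uniform in the number of particles, up to the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Gaussian bounds, with an explicit collision weight, on the $k$-particle marginals of the heat kernel of the Keller-Segel particle system. The bounds hold for every mass below $8\pi$, and their constants do not depend on the number of particles, the time or the initial configuration. The same is true for the attractive logarithmic gas in $\R^d$ at every subcritical strength. As a consequence, the marginal densities, divided by the weight, converge uniformly in the mean-field limit. The main tool is a first order many-particle Hardy inequality that is valid up to the blow-up threshold.
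\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study $N$ Brownian particles in $\R^d$, $d\ge2$, that attract each other through the logarithmic potential:
\begin{equation}\label{ks}
 dX^i_t=-\frac\nu N\sum_{j\ne i}K(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,
 \qquad K(z)=\frac z{|z|^2},\qquad 1\le i\le N.
\end{equation}
The $B^i$ are independent, and $\nu\ge0$ is the strength of attraction. The formal limit as $N\to\infty$ is
\begin{equation}\label{pde}
 \partial_t\rho=\Delta\rho+\nu\Div(\rho\,K*\rho).
\end{equation}
The critical strength is $\nu_\star=2d$. For $d=2$, \eqref{pde} is the Keller-Segel equation with mass $2\pi\nu$, and $\nu_\star=4$ corresponds to the critical mass $8\pi$.

For fixed $N$, the transition density (heat kernel) $p(t,x,y)$ of \eqref{ks} is well understood. Boutiah and Kinzebulatov \cite{BK} bounded it from above by a Gaussian density times the collision weight
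\[
 \prod_{i<j}\Bigl(1+\frac t{|y_i-y_j|^2}\Bigr)^{\nu/(2N)}.
\]
They also observed, see \cite{BK,BKM}, that the theory of Muckenhoupt weights gives two-sided bounds of this form for all $\nu<\nu_\star$. The constants depend on $N$, so these bounds say nothing about a given particle when $N$ is large.

The quantity that can survive the limit $N\to\infty$ is the marginal $p^{(k)}$, i.e.\ the density of $(X^1_t,\dots,X^k_t)$ with $k$ fixed. Does it satisfy two-sided bounds with constants independent of $N$? Kinzebulatov \cite{K} names this question as his main motivation for \cite{BK,BKM}, and answers it positively when
\begin{equation}\label{old}
 d\ge3,\qquad \nu<2(d-2).
\end{equation}
This restriction comes from the many-particle Hardy inequality of \cite{HHLT}, which controls the square of the drift. It leaves out a part of the subcritical range in every dimension. In the plane, where the square of the drift is not locally integrable, it leaves out everything.

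We answer the question for all $d\ge2$ and all $\nu<2d$. Theorem~\ref{thm1} states that
\[
 p^{(k)}(t,x,\bar y)\quad\text{is comparable to}\quad
 t^{-dk/2}e^{-\frac{|\bar x-\bar y|^2}{ct}}\prod_{i<j\le k}\Bigl(1+\frac t{|y_i-y_j|^2}\Bigr)^{\nu/(2N)},
\]
with different $c$ in the two bounds, and with constants that depend only on $d,\nu,k$. Here $\bar x=(x_1,\dots,x_k)$, and the other $N-k$ initial positions are arbitrary. The condition on $(\nu,N,k)$ in the theorem is necessary. We also show that $c$ can be taken as close to $4$ as we wish when $N$ is large, and that the ratio of $p^{(k)}$ to the weight is H\"older continuous uniformly in $N$. This leads to propagation of chaos in the uniform norm (Theorem~\ref{thm2}).

The proof has three ingredients.

The first is a Hardy inequality in which the drift is never squared. If $-b_j$ is the drift of the $j$-th particle, then for every density $g$ on $\R^{dN}$ and every $a\in\R^d$,
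\[
 \sum_j\int\frac{g}{|z_j-a|}\,dz\le C\sum_j\int|\nabla_jg+b_jg|\,dz .
\]
This holds for all $\nu<2d$ and all large $N$, with $C$ independent of $N$ (Lemma~\ref{hardy}). We obtain it from a virial identity localized at a length scale that depends on the configuration.

The second is to follow the evolution of $p^q\omega^{1-q}$, where $\omega$ is a weighted Gaussian and $q=1\pm M/N$ with $M$ large and fixed. This exponent is so close to $1$ that constants of size $C^N$ become $C^M$. Yet it produces a dissipation which, by the Hardy inequality, dominates a large multiple of the squared conditional mean of the force acting on the first $k$ particles. These particles can therefore be compared, from above and from below, with $k$ isolated ones. The price is an arbitrarily small loss in an integrability exponent (Proposition~\ref{compare}).

The third is a H\"older estimate for the marginals, which removes this loss.

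\subsection{Literature}
The closest work is \cite{K}. Under \eqref{old}, it contains Theorem~\ref{thm1}(i) for large $N$, with an equivalent weight, and the $L^1$ convergence of the marginals for initial densities in $L^2$. The idea of neutralizing a factor $C^N$ by a Lebesgue exponent that depends on $N$ is taken from there: \cite{K} estimates the backward equation in $L^q$ with $q$ proportional to $N$. That proof decouples the two groups of particles by a Doob transform and bounds the resulting inverse-square potential by Hardy's inequality, a step that we avoid. The weight $\varphi_{t,\eps}$ below is that of \cite{BK}. For regular coefficients, uniform Gaussian upper bounds on the one-particle marginal are due to Chaudru de Raynal and Frikha \cite{CF}. For less singular kernels, uniform estimates have been obtained by partial Girsanov transforms \cite{JTT,HRZ}.

Well-posedness of the planar system is studied in \cite{CP,FJ,T2}. Convergence of its empirical measure along subsequences is due to Fournier and Jourdain \cite{FJ} for $\nu<1$ and to Tardy \cite{T1} up to the critical value. On the torus, Bresch, Jabin and Wang \cite{BJW} and Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS} prove quantitative propagation of chaos in relative entropy for regular limits. These results concern weak or $L^1$ convergence and give no pointwise information on the densities.

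Symmetrized virial computations of the kind used in Lemma~\ref{hardy} are standard for the Keller-Segel equation, see e.g.\ \cite{FT}. The bound on the partition function in Lemma~\ref{renyi} goes back to \cite{CLMP,Kie}.

\subsection{Notation}
For $\eps\ge0$ and $z\in\R^d$ put $|z|_\eps=(|z|^2+\eps)^{1/2}$ and $K_\eps(z)=z/|z|_\eps^2$, with $K_0(0)=0$. On $\R^{dN}$ define
\[
 b_{\eps,i}(z)=\frac\nu N\sum_{j\ne i}K_\eps(z_i-z_j),\qquad
 \psi_\eps(z)=\prod_{i<j}|z_i-z_j|_\eps^{-\nu/N},
\]
so that $b_\eps=-\nabla\log\psi_\eps$. For $I\subset\{1,\dots,N\}$ we write $J$ for its complement, $z_I=(z_i)_{i\in I}$, and
\[
 \varphi^I_{t,\eps}(z_I)=\prod_{i<j,\ i,j\in I}\Bigl(1+\frac t{|z_i-z_j|_\eps^2}\Bigr)^{\nu/(2N)}\ge1 .
\]
For $I=\{1,\dots,k\}$ we write $\bar z=z_I$ and $\varphi^{(k)}_{t,\eps}=\varphi^I_{t,\eps}$. The full weight is $\varphi_{t,\eps}=\varphi^{(N)}_{t,\eps}=\psi_\eps/\psi_{\eps+t}$.

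On any $\R^n$, $\Gamma_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$. We put $\langle f\rangle=\int_{\R^{dN}}f\,dz$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d,\nu,k$ and may change from line to line.

\subsection{Organization}
The heat kernel bounds are stated in Section~\ref{sect_bounds} and the mean-field limit in Section~\ref{sect_mf}. Section~\ref{proof1} proves Theorem~\ref{thm1} for large $N$. Section~\ref{proof2} proves Corollary~\ref{cor1} and Theorem~\ref{thm2}. The remaining values of $N$ and the necessity of our assumptions are treated in Appendix~\ref{app}.

\section{Bounds on the marginals}\label{sect_bounds}

For $\eps>0$ let $X$ solve the regularized system
\begin{equation}\label{ks_eps}
 dX_t=-b_\eps(X_t)\,dt+\sqrt2\,dB_t,\qquad X_0=x\in\R^{dN}.
\end{equation}
Let $p_\eps(t,x,y)$ be its heat kernel, and put
\[
 p^{(k)}_\eps(t,x,\bar y)=\int_{\R^{d(N-k)}}p_\eps(t,x,y)\,dy_{k+1}\cdots dy_N,
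 \qquad
 v_{\eps}(t,x,\bar y)=\frac{p^{(k)}_\eps(t,x,\bar y)}{\varphi^{(k)}_{t,\eps}(\bar y)} .
\]

\begin{theorem}\label{thm1}
Let $d\ge2$, $k\ge1$ and $0\le\nu<2d$. There are constants $C$, $N_0$ and $\theta>0$, depending only on $d,\nu,k$, such that the following holds for every $N>k$ with
\begin{equation}\label{cond}
 \nu(N+k-1)<2dN,
\end{equation}
and for all $\eps>0$, $t>0$, $x\in\R^{dN}$ and $\bar y\in\R^{dk}$.
\begin{enumerate}[label=(\roman*)]
\item We have the two-sided bound
\[
 C^{-1}\Gamma_{t/C}(\bar x-\bar y)\,\varphi^{(k)}_{t,\eps}(\bar y)
 \le p^{(k)}_\eps(t,x,\bar y)\le
 C\,\Gamma_{Ct}(\bar x-\bar y)\,\varphi^{(k)}_{t,\eps}(\bar y).
\]
\item With $R=|\bar x-\bar y|/\sqrt t$,
\[
 \Bigl|\log\frac{p^{(k)}_\eps(t,x,\bar y)}{\Gamma_t(\bar x-\bar y)\,\varphi^{(k)}_{t,\eps}(\bar y)}\Bigr|
 \le C\Bigl(1+R+\frac{R^2}{\sqrt N}\Bigr).
\]
\item If $N\ge N_0$, then for all $\bar y'\in\R^{dk}$,
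\[
 |v_\eps(t,x,\bar y)-v_\eps(t,x,\bar y')|\le Ct^{-dk/2}\Bigl(\frac{|\bar y-\bar y'|}{\sqrt t}\Bigr)^\theta .
\]
\end{enumerate}
\end{theorem}

These a priori estimates pass to the singular system.

\begin{corollary}\label{cor1}
Let $0\le\nu<2d$, let $N$ be sufficiently large, depending on $d,\nu,k$, and let $x\in\R^{dN}$. The laws of the solutions of \eqref{ks_eps} are tight as $\eps\downarrow0$. Every limit point is a weak solution of \eqref{ks} started at $x$. Its $k$-particle marginals have densities $p_0^{(k)}=v_0\,\varphi^{(k)}_{t,0}$ that satisfy (i)-(iii) with $\eps=0$.
\end{corollary}

\subsection{Comments}
1.~For $k=1$, condition \eqref{cond} is just $\nu<2d$, and there is no weight. Thus every particle of a subcritical Keller-Segel system satisfies two-sided Gaussian bounds, for all $N$ and all initial configurations. For $k\ge2$, \eqref{cond} reads $N>\nu(k-1)/(2d-\nu)$.

2.~The assumptions cannot be relaxed. If $\nu<2d$ and \eqref{cond} fails, then so does the upper bound in (i). If $\nu\ge2d$, the upper bound fails for $k=2$ and every $N>\nu/d$. See Proposition~\ref{sharp}.

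3.~Assertions (ii) and (iii) go beyond \cite{K} in the range \eqref{old} as well. We do not claim that the error term in (ii) is optimal, and we do not track the dependence of the constants on $k$ and $\nu$.

\subsection{Heat kernels of Muckenhoupt weights}
We use one general result. A weight $m$ on $\R^n$ belongs to $A_1$, with constant $\Lambda$, if its mean over every ball is at most $\Lambda$ times its infimum over that ball. Such weights satisfy the doubling and Poincar\'e inequalities \cite{FKS}. By \cite{St}, these imply the parabolic Harnack inequality and the following.

\begin{theoremA}[\cite{FKS,St}]
Let $m$ be a smooth positive $A_1$ weight on $\R^n$ with constant $\Lambda$. Let $Q_t$ be the semigroup generated by $L=m^{-1}\Div(m\nabla)$, let $h_t(y,y')$ be its symmetric kernel with respect to $m\,dy'$, and put $V(y,r)=\int_{B(y,r)}m$. Then
\[
 \frac{c\,e^{-C|y-y'|^2/t}}{V(y,\sqrt t)}\le h_t(y,y')\le\frac{C\,e^{-c|y-y'|^2/t}}{V(y,\sqrt t)},
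 \qquad
 |Q_tf(y)-Q_tf(y')|\le C\Bigl(\frac{|y-y'|}{\sqrt t}\Bigr)^{\theta_0}\|f\|_\infty,
\]
where $c,C,\theta_0>0$ depend only on $n$ and $\Lambda$.
\end{theoremA}

Recall that for $0\le a<d$ the weight $|z|_\eps^{-a}$ is in $A_1(\R^d)$ uniformly in $\eps$. The class $A_1$ is stable under sums, tensor products, linear changes of variables and, by H\"older's inequality, weighted geometric means.

\section{The mean-field limit}\label{sect_mf}

By a solution of \eqref{pde} we mean a weakly continuous curve of probability measures that solves it in the sense of distributions, with $\int_0^T\!\iint|y-y'|^{-1}\rho_t(dy)\rho_t(dy')\,dt<\infty$ for all $T$.

\begin{theorem}\label{thm2}
Let $d\ge2$ and $0\le\nu<2d$, and let $\rho_0$ be a probability measure on $\R^d$. If $d\ge3$, assume that $\rho_0$ has no atoms.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{pde} has exactly one solution with initial value $\rho_0$ such that $\rho_t\le C\,\Gamma_{Ct}*\rho_0$ for some $C$ and all $t>0$. For every $a\in\R^d$, the equation
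\begin{equation}\label{mv}
 dY_t=-\nu(K*\rho_t)(Y_t)\,dt+\sqrt2\,dB_t,\qquad Y_0=a,
\end{equation}
has a weak solution. The law of $Y_t$ is uniquely determined and has a continuous density $p^{\rho_0}(t,a,\cdot)$.
\item Let $\eps_N\ge0$ tend to $0$, and let $x=x(N)\in\R^{dN}$ satisfy $\frac1N\sum_j\delta_{x_j}\to\rho_0$ weakly and $x_i\to a_i$ for $i\le k$. Then, for every $t>0$,
\[
 \lim_{N\to\infty}\ \sup_{\bar y\in\R^{dk}}\ \Bigl|v_{\eps_N}(t,x,\bar y)-\prod_{i=1}^kp^{\rho_0}(t,a_i,y_i)\Bigr|=0 .
\]
If $\eps_N=0$, the particle system is any of the limit points in Corollary~\ref{cor1}.
\end{enumerate}
\end{theorem}

\subsection{Comments}
1.~The division by the weight is necessary: for $\nu>0$ and $k\ge2$, the density $p^{(k)}_0$ is unbounded for every large $N$. The theorem says that the weight accounts for all of the correlation between the particles, down to arbitrarily small distances.

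2.~Letting $N\to\infty$ in Theorem~\ref{thm1}(ii) gives
\[
 \bigl|\log\bigl(p^{\rho_0}(t,a,y)/\Gamma_t(a-y)\bigr)\bigr|\le C\bigl(1+|a-y|/\sqrt t\bigr),
\]
with $C$ independent of $\rho_0$.

3.~Atoms are allowed in the plane because of the uniqueness theorem of Bedrossian and Masmoudi \cite{BM}. We obtain no rate of convergence. The $L^1$ convergence in \cite{K} is uniform in $\bar x$ and in $t\in\,]0,T]$, which we do not address.

\section{Proof of Theorem \ref{thm1}}\label{proof1}

\subsection{Preliminaries}
Throughout this section $\eps>0$, $b=b_\eps$ and $N\ge N_0(d,\nu,k)$, where $N_0$ will be increased finitely many times. The diffusive scaling replaces $(t,x,y,\eps)$ by $(1,x/\sqrt t,y/\sqrt t,\eps/t)$. Since all our estimates are uniform in $\eps$ and $x$, it suffices to prove the theorem at $t=1$. The system is invariant under relabelling, so the $k$ distinguished particles can be any $k$ of the $N$.

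\begin{lemma}[A first order many-particle Hardy inequality]\label{hardy}
Let $|I|\le k+1$ and fix $z_I$. For every $0\le g\in W^{1,1}(\R^{d|J|})$,
\[
 \sup_{a\in\R^d}\sum_{j\in J}\int\frac{g}{|z_j-a|_\eps}\,dz_J\le C\sum_{j\in J}\int|\nabla_jg+b_jg|\,dz_J .
\]
\end{lemma}

\begin{proof}
All sums in this proof run over $J$. Let $b^J_j=\frac\nu N\sum_{l\ne j}K_\eps(z_j-z_l)$ be the part of $b_j$ produced by the particles in $J$. It is translation invariant, so in Steps 1-3 we may take $a=0$. Put $s_j=|z_j|_\eps$. We will construct a smooth vector field $\xi=(\xi_j)_{j\in J}$ with bounded divergence such that
\begin{equation}\label{field}
 |\xi_j|\le C,\qquad \Div\xi-\xi\cdot b^J\ge\frac12\sum_j\frac1{s_j}.
\end{equation}
Since $K_\eps$ is odd, every vector field satisfies
\begin{equation}\label{sym}
 \xi\cdot b^J=\frac\nu N\sum_{j<l}(\xi_j-\xi_l)\cdot K_\eps(z_j-z_l).
\end{equation}

Step 1 (\emph{The length scale}). Put $\kappa=\frac12\min\{1,d-\frac\nu2\}$, $\delta=\frac1{16d}$, $r_0=(4/(\kappa\delta))^{1/\kappa}$ and
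\[
 \chi(r)=(1+r^2)^{-\kappa/2}(1+r^2/r_0^2)^{-1/2}.
\]
This function decreases from $1$ to $0$, with $\chi'<0$ on $]0,\infty[$, $\chi(1)\ge\frac12$ and $r\chi(r)\le r_0$. Moreover,
\begin{equation}\label{chi}
 -r\chi'(r)\le\kappa\chi(r)+r^{-\kappa}\frac{r^2}{r_0^2+r^2}\le\kappa\chi(r)+r_0^{-\kappa}=\kappa\chi(r)+\frac{\kappa\delta}4 .
\end{equation}
Since $|J|>\delta N$, the equation
\[
 \sum_j\chi(s_j/\ell)=\delta N
\]
defines a smooth function $\ell=\ell(z_J)\ge c\sqrt\eps$. At most $2\delta N$ indices satisfy $s_j\le\ell$. Write $r_j=s_j/\ell$ and $\chi_j=\chi(r_j)$. Implicit differentiation gives
\[
 \pi_j:=\frac{z_j\cdot\nabla_j\ell}{\ell}=\frac{|z_j|^2}{s_j^2}\,\frac{r_j\chi'(r_j)}{\sum_lr_l\chi'(r_l)},
 \qquad\text{so}\qquad \pi_j\ge0,\quad\sum_j\pi_j\le1 .
\]

Step 2 (\emph{The virial field}). Let $\xi'_j=\chi_jz_j/\ell$, so that $|\xi'_j|\le r_0$. By \eqref{chi},
\[
 \ell\Div_j\xi'_j=d\chi_j+\frac{|z_j|^2}{s_j^2}r_j\chi'(r_j)-\pi_j\bigl(\chi_j+r_j\chi'(r_j)\bigr)
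 \ge(d-\kappa)\chi_j-\frac{\kappa\delta}4-\pi_j .
\]
In the identity
\[
 (\chi_jz_j-\chi_lz_l)\cdot(z_j-z_l)=\frac{\chi_j+\chi_l}2|z_j-z_l|^2+\frac12(\chi_j-\chi_l)(|z_j|^2-|z_l|^2)
\]
the last term is nonpositive, because $\chi$ decreases. Hence \eqref{sym} gives $\ell\,\xi'\cdot b^J\le\frac\nu2\sum_j\chi_j$. Since $d-\frac\nu2-\kappa\ge\kappa$, we obtain, for $N\ge4/(\kappa\delta)$,
\begin{equation}\label{virial}
 \Div\xi'-\xi'\cdot b^J\ge\frac1\ell\Bigl(\kappa\delta N-\frac{\kappa\delta N}4-1\Bigr)\ge\frac{\kappa\delta N}{2\ell}.
\end{equation}

Step 3 (\emph{The radial field}). Let $\xi''_j=z_j/s_j$. Then $\Div_j\xi''_j\ge(d-1)/s_j\ge1/s_j$. Comparing the directions of the vectors $(z_j,\sqrt\eps)$ and $(z_l,\sqrt\eps)$ in $\R^{d+1}$, we get $|\xi''_j-\xi''_l|\le2|z_j-z_l|/\max\{s_j,s_l\}$. We insert this in \eqref{sym} and separate the pairs with $\max\{s_j,s_l\}\le\ell$ from the others:
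\[
 \xi''\cdot b^J\le\frac{2\nu}N\sum_{j<l}\frac1{\max\{s_j,s_l\}}\le4\nu\delta\sum_j\frac1{s_j}+\frac{\nu N}\ell .
\]
Here $4\nu\delta\le\frac12$. In view of \eqref{virial}, the field $\xi=\xi''+\frac{2\nu}{\kappa\delta}\xi'$ satisfies \eqref{field}.

Step 4 (\emph{The frozen particles}). Let $S$ be the left-hand side in the lemma. It is finite because $\eps>0$. We multiply \eqref{field} by $g$, integrate by parts and take the supremum over $a$. Since $|b_j-b^J_j|\le\frac\nu N\sum_{i\in I}|z_j-z_i|_\eps^{-1}$,
\[
 S\le C\sum_j\int|\nabla_jg+b^J_jg|\,dz_J\le C\sum_j\int|\nabla_jg+b_jg|\,dz_J+\frac{C\nu|I|}N\,S .
\]
For large $N$ the last term is absorbed.
\end{proof}

Define
\[
 A_I(z)=\frac1N\sum_{i\in I}\sum_{j\in J}\frac1{|z_i-z_j|_\eps},\qquad A_i=A_{\{i\}},
\]
so that $|b_i|\le\nu A_i$. Apply Lemma~\ref{hardy} with $a=z_i$, $i\in I$, and integrate in $z_I$. For $0\le g\in W^{1,1}(\R^{dN})$ and $f=f(z_I)\ge0$ this gives
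\begin{equation}\label{hardy2}
 \langle fA_Ig\rangle\le\frac C{\sqrt N}\bigl\langle f\,|\nabla g+bg|\bigr\rangle .
\end{equation}

\subsection{Powers of the heat kernel}
Fix $x\in\R^{dN}$. For $\frac12\le q\le2$ put
\[
 u(t,z)=p_\eps(t,x,z),\qquad \omega(t,z)=\Gamma_{4t}(z-x)\,\varphi_{t,\eps}(z),\qquad g_q=u^q\omega^{1-q}.
\]
The computations below are justified by the Feynman-Kac formula
\begin{equation}\label{fk}
 u(t,z)=\Gamma_t(z-x)\sqrt{\frac{\psi_\eps(z)}{\psi_\eps(x)}}\ \E\exp\Bigl(-\int_0^tW(\mathsf b_s)\,ds\Bigr),
 \qquad W=\frac{\Delta\sqrt{\psi_\eps}}{\sqrt{\psi_\eps}},
\end{equation}
where $\mathsf b$ is the Brownian bridge from $x$ to $z$. For fixed $\eps$ and $N$, the functions $b$ and $W$ are bounded together with all their derivatives. Hence, on bounded time intervals, $\log(u/\Gamma_t(\cdot-x))$ is $O(1+|z-x|)$ and has bounded spatial derivatives. It follows that $g_q$ and its derivatives have Gaussian decay, and that $\langle g_2(t)\rangle$ stays bounded as $t\downarrow0$.

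Set
\[
 \lambda=\nabla\log\frac u\omega,\qquad
 \zeta=\nabla\log\omega+b=b_{\eps+t}-\frac{z-x}{8t},\qquad
 H=|\lambda|^2+\frac{|z-x|^2}{t^2}+\frac Nt .
\]
The forward equation reads $\partial_tu=\Div(u(\lambda+\zeta))$, and $\nabla g_q+bg_q=(q\lambda+\zeta)g_q$. Multiplying the former by $q(u/\omega)^{q-1}$, we find
\begin{equation}\label{geq}
 \partial_tg_q=\Div\bigl(\nabla g_q+bg_q+(q-1)\zeta g_q\bigr)-(q-1)D_qg_q,
 \qquad D_q=q|\lambda|^2+q\lambda\cdot\zeta+\partial_t\log\omega .
\end{equation}
Since $|K_{\eps+t}|\le1/(2\sqrt t)$ and $\varphi_{t,\eps}$ increases with $t$,
\[
 |\zeta|^2\le\frac{\nu^2N}{2t}+\frac{|z-x|^2}{32t^2},\qquad
 \partial_t\log\omega\ge\frac{|z-x|^2}{16t^2}-\frac{dN}{2t}.
\]
Also $q|\lambda|^2+q\lambda\cdot\zeta\ge\frac14|\lambda|^2-|\zeta|^2$. Therefore
\begin{equation}\label{diss}
 D_q\ge\frac H{32}-\frac{C_0N}t,\qquad |\zeta|+|q\lambda+\zeta|\le C\sqrt H,
\end{equation}
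with $C_0=C_0(d,\nu)$. Inequality \eqref{hardy2} becomes
\begin{equation}\label{hardy3}
 \langle fA_Ig_q\rangle\le C\bigl\langle f\sqrt{H/N}\,g_q\bigr\rangle,\qquad f=f(z_I)\ge0 .
\end{equation}

\begin{lemma}\label{renyi}
For all $t>0$ and $1\le q\le2$, we have $\langle\omega\rangle\le e^{CN}$ and $\langle g_q\rangle\le e^{C(q-1)N}$.
\end{lemma}

\begin{proof}
Let $w_{ij}=(1+t|z_i-z_j|_\eps^{-2})^{1/2}$. By the inequality of arithmetic and geometric means,
\[
 \varphi_{t,\eps}=\prod_i\Bigl(\prod_{j\ne i}w_{ij}^{\nu/2}\Bigr)^{1/N}\le\frac1N\sum_i\prod_{j\ne i}w_{ij}^{\nu/2}.
\]
As $\nu/2<d$, we have $\int_{\R^d}\Gamma_{4t}(z_j-x_j)w_{ij}^{\nu/2}dz_j\le C$ uniformly in $z_i$. This gives the first bound.

By Jensen's inequality $\langle g_q\rangle\le\langle g_2\rangle^{q-1}$, so it remains to estimate $Z(t)=\langle g_2\rangle$. Let $g=g_2/Z$. Since $\langle g\,\omega/u\rangle=1/Z$, Jensen's inequality gives $\langle g\log(u/\omega)\rangle\ge\log Z$. Hence
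\begin{equation}\label{ent1}
 \langle g\log(g/\omega)\rangle=2\langle g\log(u/\omega)\rangle-\log Z\ge\log Z .
\end{equation}
To bound this entropy from above, let $\alpha$ run over the $dN$ scalar coordinates and put $g^\alpha=\int g\,dz_\alpha$. Conditioning reduces entropy, and $g\le\int|\partial_\alpha g|\,dz_\alpha$. So, by Jensen's inequality and $\log s\le s$,
\[
 \langle g\log g\rangle\le\sum_\alpha\Bigl\langle g\log\frac g{g^\alpha}\Bigr\rangle
 \le\sum_\alpha\log\langle|\partial_\alpha g|\rangle
 \le-\frac{dN}2\log t+\sqrt t\sum_\alpha\langle|\partial_\alpha g|\rangle .
\]
By \eqref{diss}, \eqref{hardy3} and $H\ge N/t$,
\[
 \sum_\alpha\langle|\partial_\alpha g|\rangle\le\sqrt{dN}\,\langle|\nabla g+bg|\rangle+\sqrt d\,\nu\sum_i\langle A_ig\rangle
 \le C\langle\sqrt{NH}\,g\rangle\le C\sqrt t\,\langle Hg\rangle .
\]
Furthermore, $-\log\omega\le\frac{dN}2\log t+CtH$, because $\varphi_{t,\eps}\ge1$. Together with \eqref{ent1}, this shows that $\log Z\le Ct\langle Hg\rangle$. Now \eqref{geq} and \eqref{diss} give
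\[
 t\frac d{dt}\log Z=-t\langle D_2g\rangle\le-c\log Z+C_0N .
\]
Thus $t^c(\log Z-C_0N/c)$ is nonincreasing. Since $Z$ stays bounded as $t\downarrow0$, this function is nonpositive.
\end{proof}

\subsection{The displacement caused by the drift}
Write $\bar X=(X^1,\dots,X^k)$, and similarly $\bar B$. Put $\Xi_t=\bar X_t-\bar x-\sqrt2\bar B_t$.

\begin{lemma}\label{drift}
For all $t,\gamma,r>0$,
\[
 \E e^{\gamma|\Xi_t|}\le e^{C(\gamma\sqrt t+\gamma^2t/N)},\qquad
 \Prob\bigl(|\Xi_t|\ge(C+r)\sqrt t\bigr)\le e^{-cNr^2}.
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $\tilde u$ solve $\partial_t\tilde u=\Div(\nabla\tilde u+b\tilde u)+\gamma A_i\tilde u$ for $t\ge\frac14$, with $\tilde u(\frac14)=u(\frac14)$. Formula \eqref{fk} holds for $\tilde u$ with an additional smooth bounded potential. Define $g_q$, $\lambda$ and $H$ with $\tilde u$ in place of $u$. Then \eqref{diss} and \eqref{hardy3} still hold, and \eqref{geq} acquires the term $q\gamma A_ig_q$. For $q=1+M/N$, $0<M\le N$, and $\frac14\le t\le1$, we get
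\[
 \frac d{dt}\langle g_q\rangle\le\Bigl\langle\Bigl(C\gamma\sqrt{\frac HN}-\frac M{32}\frac HN+4C_0M\Bigr)g_q\Bigr\rangle
 \le C\Bigl(\frac{\gamma^2}M+M\Bigr)\langle g_q\rangle .
\]
By H\"older's inequality and Lemma~\ref{renyi},
\[
 \E\exp\Bigl(\gamma\int_{1/4}^1A_i(X_s)\,ds\Bigr)=\langle\tilde u(1)\rangle\le\langle g_q(1)\rangle^{1/q}\langle\omega(1)\rangle^{1-1/q}\le e^{C(M+\gamma^2/M)} .
\]
Take $M=\min\{\gamma,N\}$. After scaling,
\[
 \E\exp\Bigl(\gamma\int_{t/4}^tA_i(X_s)\,ds\Bigr)\le e^{C(\gamma\sqrt t+\gamma^2t/N)} .
\]
Now split $]0,t]$ into the intervals $]4^{-l}t,4^{1-l}t]$, $l\ge1$, and apply H\"older's inequality with exponents $2^l$. This gives the same bound, with a larger $C$, for the integral over $]0,t]$. Since $|\Xi_t|\le\nu\sum_{i\le k}\int_0^tA_i(X_s)\,ds$, one more application of H\"older's inequality proves the first assertion. The second follows by Chebyshev's inequality.
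\end{proof}

In particular,
\begin{equation}\label{tail}
 \Prob(|\bar X_t-\bar x|\ge r)\le Ce^{-cr^2/t}.
\end{equation}

\subsection{Comparison with isolated particles}
Let $|I|\in\{k,k+1\}$, $n=d|I|$ and $m=m_I=\varphi^I_{1,\eps}$. For large $N$, $m$ is a weighted geometric mean of the constant $1$ and the weights $(1+|y_i-y_j|_\eps^{-2})^{1/2}$. So $m\in A_1(\R^n)$ and $\int_{B(y,1)}m\le C$, uniformly in $\eps$, $N$ and $y$. Let $L$, $Q_t$ and $h_t$ be as in Theorem~A. Since $m\ge1$,
\begin{equation}\label{hbounds}
 h_t\le Ct^{-n/2},\qquad h_{3/4}(y,y')\ge ce^{-C|y-y'|^2}.
\end{equation}
The drift of the particles in $I$ differs from that of $L$ by $-\beta$, where $\beta=b_I+\nabla\log m$. Explicitly,
\begin{equation}\label{beta}
 \beta_i=\frac\nu N\sum_{j\in J}K_\eps(z_i-z_j)+\frac\nu N\sum_{j\in I\setminus\{i\}}K_{\eps+1}(z_i-z_j),
 \qquad |\beta|\le\nu A_I+C .
\end{equation}

\begin{proposition}\label{compare}
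Let $0<\eta\le\frac14$. There are $M$, $N_\eta$ and $C_\eta$, depending only on $d,\nu,k,\eta$, such that for $N\ge N_\eta$, $\frac14<t_1\le1$ and every bounded Borel $f=f(z_I)\ge0$,
\begin{align}
 \langle g_q(t_1)f\rangle&\le C_\eta\bigl\langle g_q(\tfrac14)\,(Q_{t_1-1/4}f^r)^{1/r}\bigr\rangle
 &&\text{if }q=1+M/N,\ r=1+\eta,\label{cplus}\\
 \langle g_q(t_1)f\rangle&\ge C_\eta^{-1}\bigl\langle g_q(\tfrac14)\,(Q_{t_1-1/4}f^r)^{1/r}\bigr\rangle
 &&\text{if }q=1-M/N,\ r=1-\eta.\label{cminus}
\end{align}
\end{proposition}

\begin{proof}
By dominated convergence, we may assume that $f$ is smooth, positive and constant outside a compact set. The function $G=(Q_{t_1-t}f^r)^{1/r}$ is then bounded away from zero, has bounded derivatives, and satisfies
\[
 \partial_tG+LG=-(r-1)\frac{|\nabla G|^2}G .
\]
Let $q=1\pm M/N$ and $r=1\pm\eta$, with $M\ge2$ and $N\ge M^2$. Since $G$ depends only on $z_I$, \eqref{geq} gives
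\[
 \frac d{dt}\langle g_qG\rangle=\Bigl\langle g_q\Bigl[-(r-1)\frac{|\nabla G|^2}G-\bigl(\beta+(q-1)\zeta_I\bigr)\cdot\nabla G-(q-1)D_qG\Bigr]\Bigr\rangle .
\]
For $t\le1$ we have $H/N\ge1$. We use \eqref{beta} and apply \eqref{hardy3} with the function $|\nabla G|$. We also have $|q-1||\zeta|\le C\sqrt{H/N}$, by \eqref{diss} and $N\ge M^2$. Hence
\[
 \bigl\langle g_q\,|\beta+(q-1)\zeta_I|\,|\nabla G|\bigr\rangle\le C_1\bigl\langle g_q\sqrt{H/N}\,|\nabla G|\bigr\rangle,
\]
where $C_1\ge1$ does not depend on $M$ or $\eta$. By \eqref{diss}, for $\frac14\le t\le t_1$,
\[
 \pm\frac d{dt}\langle g_qG\rangle\le\Bigl\langle g_q\Bigl[-\eta\frac{|\nabla G|^2}G+C_1\sqrt{\frac HN}\,|\nabla G|-\frac M{32}\frac HN\,G+4C_0MG\Bigr]\Bigr\rangle .
\]
For $M=8C_1^2/\eta$, the sum of the first three terms in the bracket is nonpositive. Gronwall's inequality gives both assertions, with $C_\eta=e^{4C_0M}$.
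\end{proof}

Put
\[
 v^I_t(z_I)=\frac1{m_I(z_I)}\int u(t,z)\,dz_J .
\]

\begin{lemma}\label{lp}
Let $1<P<\infty$. If $N$ is sufficiently large, depending also on $P$, then $\|v^I_t\|_{L^P(m)}\le C_P$ for $\frac12\le t\le1$.
\end{lemma}

\begin{proof}
Take $q$ and $r$ as in \eqref{cplus}, with $\eta$ so small and $N$ so large that $qr\le P/(P-1)$. Let $f\ge0$ be bounded. By H\"older's inequality, \eqref{cplus} applied to $f^q$, and Lemma~\ref{renyi},
\[
 \int v_t^If\,m=\langle uf\rangle\le\langle g_qf^q\rangle^{1/q}\langle\omega\rangle^{1-1/q}
 \le C_P\|Q_{t-1/4}f^{qr}\|_\infty^{1/(qr)}\le C_P\|f\|_{L^{qr}(m)} .
\]
The last step uses \eqref{hbounds}. By duality, $v^I_t$ is bounded in $L^{P_1}(m)$ for some $P_1\ge P$. Since $\|v_t^I\|_{L^1(m)}=1$, interpolation ends the proof.
\end{proof}

\subsection{Proof of (iii)}
From now on $I=\{1,\dots,k\}$, $n=dk$ and $v_t=v^I_t$. Thus $v_1=v_\eps(1,x,\cdot)$. Fix $P=2n$, and let $P'\le\frac43$ be the conjugate exponent. Integrating the forward equation in $z_J$, we obtain
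\[
 \partial_tv=Lv+\frac1m\Div(mF),\qquad F=\frac1m\int\beta u\,dz_J .
\]
For $j\in J$ put $\sigma_y(dw)=m(y)^{-1}m_{I\cup\{j\}}(y,w)\,dw$, a measure on $\R^d$. By \eqref{beta},
\[
 |F_t(y)|\le Cv_t(y)+\frac\nu N\sum_{i\in I}\sum_{j\in J}\int_{|w-y_i|<1}\frac{v_t^{I\cup\{j\}}(y,w)}{|w-y_i|}\,\sigma_y(dw).
\]
The density of $\sigma_y$ is at most $\prod_{l\in I}(1+|w-y_l|^{-1})^{\nu/N}$. If $k\nu/N\le\frac14$, then $P'+k\nu/N<d$, and H\"older's inequality gives
\[
 \int_{|w-y_i|<1}|w-y_i|^{-P'}\sigma_y(dw)\le C .
\]
So, by H\"older's inequality with respect to $\sigma_y$ and by Lemma~\ref{lp},
\begin{equation}\label{flux}
 \|F_t\|_{L^P(m)}\le C\|v_t\|_{L^P(m)}+C\max_{j\in J}\|v_t^{I\cup\{j\}}\|_{L^P(m_{I\cup\{j\}})}\le C,\qquad\tfrac12\le t\le1 .
\end{equation}

Next, fix $y$ and write $h_s=h_s(y,\cdot)$, with all norms taken with respect to $m$. We have
\[
 -\frac d{ds}\|h_s\|_{P'}^{P'}=P'(P'-1)\int h_s^{P'-2}|\nabla h_s|^2m,\qquad
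 \|\nabla h_s\|_{P'}^2\le\|h_s\|_{P'}^{2-P'}\int h_s^{P'-2}|\nabla h_s|^2m .
\]
Also $\|h_s\|_{P'}\le\|h_s\|_\infty^{1/P}\le Cs^{-1/4}$, by \eqref{hbounds}. Hence $\int_\delta^{2\delta}\|\nabla h_s\|_{P'}^2ds\le C\delta^{-1/2}$. Applying the Cauchy-Schwarz inequality on dyadic intervals and summing, we get
\[
 \int_0^\delta\|\nabla h_s\|_{P'}\,ds\le C\delta^{1/4}.
\]
Duhamel's formula and \eqref{flux} now give, for $\frac34\le t\le1$ and $0<\delta\le\frac14$,
\[
 |v_t(y)-Q_\delta v_{t-\delta}(y)|=\Bigl|\int_0^\delta\!\!\int\nabla h_s\cdot F_{t-s}\,m\,ds\Bigr|\le C\delta^{1/4}.
\]
With $\delta=\frac14$ and \eqref{hbounds}, this shows that $\|v_t\|_\infty\le C$ for $\frac34\le t\le1$. Then, by Theorem~A,
\[
 |v_1(y)-v_1(y')|\le C\bigl(|y-y'|/\sqrt\delta\bigr)^{\theta_0}+C\delta^{1/4}.
\]
If $|y-y'|\le1$, we take $\delta=|y-y'|/4$. Otherwise we use the bound on $\|v_1\|_\infty$. With $\theta=\min\{\theta_0/2,1/4\}$, we obtain
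\begin{equation}\label{holder}
 |v_1(y)-v_1(y')|\le C_2|y-y'|^\theta .
\end{equation}
This proves (iii).

\subsection{Proof of (i)}
Let $R=|\bar x-\bar y|$ and $U=B(\bar y,\delta)$, where $0<\delta\le1$. Write $m(U)=\int_Um\ge c\delta^n$.

\emph{Upper bound.} By \eqref{holder} and \eqref{tail},
\[
 v_1(\bar y)\le\frac{\Prob(\bar X_1\in U)}{m(U)}+C_2\delta^\theta\le C\delta^{-n}e^{-cR^2}+C_2\delta^\theta .
\]
The choice $\delta^{n+\theta}=e^{-cR^2}$ gives the upper bound.

\emph{Lower bound.} Put $\eta=\theta/(8n)$, and take $q$ and $r$ as in \eqref{cminus}, with $N\ge M/\eta$. Then $0\le\frac1{qr}-1\le4\eta$. By \eqref{tail}, there is $R_0=R_0(d,\nu,k)$ such that the set $E=\{z:|\bar z-\bar x|\le R_0\}$ satisfies $\langle u(\frac14)\mathbf 1_E\rangle\ge\frac12$. Since $u^2=g_qg_{2-q}$, the Cauchy-Schwarz inequality and Lemma~\ref{renyi} give $\langle g_q(\frac14)\mathbf 1_E\rangle\ge c$. On $E$ we have $Q_{3/4}\mathbf 1_U\ge ce^{-CR^2}m(U)$, by \eqref{hbounds}. Therefore, by H\"older's inequality and \eqref{cminus},
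\[
 \Prob(\bar X_1\in U)^q\,\langle\omega(1)\rangle^{1-q}\ge\langle g_q(1)\mathbf 1_U\rangle\ge c\,e^{-CR^2}m(U)^{1/r}.
\]
Here $\langle\omega(1)\rangle^{1-q}\le e^{CM}$. It follows that
\[
 \sup_Uv_1\ge\frac{\Prob(\bar X_1\in U)}{m(U)}\ge c\,e^{-CR^2}m(U)^{\frac1{qr}-1}\ge c_3e^{-C_3R^2}\delta^{\theta/2},
\]
where we may assume that $c_3\le C_2$. By \eqref{holder},
\[
 v_1(\bar y)\ge c_3e^{-C_3R^2}\delta^{\theta/2}-C_2\delta^\theta .
\]
Choosing $\delta^{\theta/2}=c_3e^{-C_3R^2}/(2C_2)$, we arrive at $v_1(\bar y)\ge c\,e^{-2C_3R^2}$. This proves (i).

\subsection{Proof of (ii)}
Let $0<\delta\le\frac12$. By the Markov property, $p^{(k)}_\eps(1,x,\bar y)=\E\,p^{(k)}_\eps(\delta,X_{1-\delta},\bar y)$. For large $N$ we have $\delta\varphi^{(k)}_{1,\eps}\le\varphi^{(k)}_{\delta,\eps}\le\varphi^{(k)}_{1,\eps}$. Since $n\ge2$, (i) gives
\begin{equation}\label{markov}
 c\,\E e^{-C|Z|^2/\delta}\le v_1(\bar y)\le C\delta^{-n/2}\,\E e^{-c|Z|^2/\delta},
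 \qquad Z=\bar x-\bar y+\sqrt2\bar B_{1-\delta}+\Xi_{1-\delta}.
\end{equation}

For the upper bound, take $\delta=1/(2+R)$ and $\xi=(\bar y-\bar x)/2$. Then $-c|Z|^2/\delta\le\xi\cdot Z+CR$. By H\"older's inequality with exponents $1+N^{-1/2}$ and $1+N^{1/2}$, and by Lemma~\ref{drift},
\[
 \log\E e^{\xi\cdot Z}\le-\frac{R^2}2+(1+N^{-1/2})\frac{R^2}4+CR+C(1+N^{1/2})\frac{R^2}N
 \le-\frac{R^2}4+CR+\frac{CR^2}{\sqrt N}.
\]
The factor $\delta^{-n/2}$ in \eqref{markov} is at most $Ce^{R}$.

For the lower bound, take $\delta=\min\{\frac12,(1+R)^{-1}+N^{-1/2}\}$. The event $\{|\bar x-\bar y+\sqrt2\bar B_{1-\delta}|\le1\}$ has probability at least
\[
 \pi:=c\,e^{-(1+2\delta)(1+R)^2/4}.
\]
By Lemma~\ref{drift}, $\Prob\bigl(|\Xi_{1-\delta}|\ge C+C'(1+R)/\sqrt N\bigr)\le\pi/2$ if $C'$ is large enough. So, with probability at least $\pi/2$, we have $|Z|^2\le C(1+R^2/N)$. Both $\delta(1+R)^2$ and $(1+R^2/N)/\delta$ are at most $C(1+R+R^2/\sqrt N)$. The lower bound now follows from \eqref{markov}.

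This proves Theorem~\ref{thm1} for $N\ge N_0$. The finitely many remaining $N$ are covered by Appendix~\ref{app}. \hfill\qed

\section{Proofs of Corollary \ref{cor1} and Theorem \ref{thm2}}\label{proof2}

\subsection{Preliminaries}
Let $N$ be large. By \eqref{tail} and the Markov property, and by Theorem~\ref{thm1}(i) with $k=2$, we have for $i\ne j$
\begin{equation}\label{mom}
 \E|X^i_t-X^i_s|^4\le C|t-s|^2,\qquad \E|X^i_t-X^j_t|^{-3/2}\le Ct^{-3/4},
\end{equation}
uniformly in $\eps$, $N$ and $x$. We also have
\begin{equation}\label{trunc}
 |K_\eps(z)-K_\delta(z)|\le\frac1{|z|}\,\frac\delta{|z|^2+\delta}\le\delta^{1/4}|z|^{-3/2},\qquad0\le\eps\le\delta .
\end{equation}
The first bound in \eqref{mom} gives tightness, and the second passes to limit points by Fatou's lemma. By \eqref{trunc}, replacing $K_\eps$ in the time integral of the drift by the bounded continuous kernel $K_\delta$ causes an error $O(\delta^{1/4})$ in expectation. This holds both before and after passing to a limit.

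\subsection{Proof of Corollary \ref{cor1}}
By these remarks, the laws are tight and every limit point solves \eqref{ks}. By (i), (iii) and the Arzel\`a-Ascoli theorem, the functions $v_\eps(t,x,\cdot)$ form a relatively compact set in the uniform norm. Moreover, $\varphi^{(k)}_{t,\eps}\uparrow\varphi^{(k)}_{t,0}$, and the limit is locally integrable. So (i)-(iii) pass to the limit. \hfill\qed

\subsection{Proof of Theorem \ref{thm2}}
Let $x(N)$ and $\eps_N$ be as in (ii). Such sequences exist for any $\rho_0$ and $a_1,\dots,a_k$. Put $\mu^N_t=\frac1N\sum_j\delta_{X^j_t}$.

Step 1 (\emph{Limit points}). By \eqref{mom}, the laws of $(\mu^N,\bar X,\bar B)$ are tight. Let $(\mu,\bar Y,\bar B)$ be a limit point. In It\^o's formula for $\int f\,d\mu^N_t$, $f\in C_c^\infty$, the martingale term has variance $O(1/N)$. So, by the preliminary remarks, $\mu$ is a.s.\ a solution of \eqref{pde} with $\mu_0=\rho_0$, and
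\begin{equation}\label{tagged}
 Y^i_t=a_i-\nu\int_0^t(K*\mu_s)(Y^i_s)\,ds+\sqrt2B^i_t,\qquad i\le k .
\end{equation}
Here $\bar B$ is a Brownian motion in the filtration generated by the triple.

Apply Theorem~\ref{thm1}(i) with $k=1$ and $k=3$, and average over the labels. As $N\to\infty$ the weight tends to $1$ in $L^1_{\rm loc}$, and the terms with repeated labels disappear. Thus
\[
 \E\mu_t\le C\,\Gamma_{Ct}*\rho_0,\qquad \E\mu_t^{\otimes3}\le C(\Gamma_{Ct}*\rho_0)^{\otimes3}.
\]
Testing the second inequality with mollifiers, we obtain
\begin{equation}\label{l3}
 \E\|\mu_t\|_3^3\le C\|\Gamma_{Ct}*\rho_0\|_3^3 .
\end{equation}

Step 2 (\emph{The limit is deterministic}). Let $\mu$ and $\mu'$ be two solutions of \eqref{pde} with the same initial value. Let $D(t)$ be the total variation norm of $\mu_t-\mu'_t$, and put $\alpha(s)=\||K|*(\mu_s+\mu_s')\|_\infty$. Duhamel's formula gives
\begin{equation}\label{gron}
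 D(t)\le C\int_0^t(t-s)^{-1/2}\alpha(s)D(s)\,ds .
\end{equation}
We have $\alpha(s)\le C(1+\|\mu_s\|_3+\|\mu'_s\|_3)$. So, by H\"older's and Gronwall's inequalities, there is at most one solution in $L^3_{\rm loc}([0,\infty[,L^3)$.

If $\rho_0\in L^3$, then by \eqref{l3} every limit point lies in this class a.s. It is therefore deterministic. Denote it by $S_t\rho_0$. By Step 1, $S_t\rho_0\le C\,\Gamma_{Ct}*\rho_0$, with $C=C(d,\nu)$.

For general $\rho_0$, \eqref{l3} shows that a.s.\ $\mu\in L^3_{\rm loc}(]0,\infty[,L^3)$. Hence, for a.e.\ $s>0$ and all $t>s$,
\[
 \mu_t=S_{t-s}\mu_s\le C\,\Gamma_{C(t-s)}*\mu_s .
\]
Letting $s\downarrow0$, we get $\mu_t\le C\,\Gamma_{Ct}*\rho_0$ a.s.

It remains to prove uniqueness among solutions with such a bound. By the above, it suffices to do so on a short time interval. We have $\alpha(s)\le C\|\mu_s+\mu'_s\|_\infty^{1/d}\le Cs^{-1/2}$. If $\rho_0$ has no atoms, then $s^{d/2}\|\Gamma_s*\rho_0\|_\infty\to0$, so $\alpha(s)=o(s^{-1/2})$ as $s\downarrow0$. Then \eqref{gron} gives $\sup_{[0,T]}D\le\frac12\sup_{[0,T]}D$ for small $T$, as needed.

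If $d=2$, we use the following result of \cite{BM}. For a finite nonnegative initial measure whose atoms are all smaller than $8\pi$, the equation $\partial_tw=\Delta w-\Div(w\nabla(-\Delta)^{-1}w)$ has at most one weakly continuous nonnegative mild solution with $\sup_{0<t<T}t^{1/4}\|w_t\|_{4/3}<\infty$. This applies to $w=2\pi\nu\mu$, whose total mass is less than $8\pi$.

Thus $\mu=\rho$ is deterministic, and $\|K*\rho_s\|_\infty\le Cs^{-1/2}$.

Step 3 (\emph{The first $k$ particles}). With $\mu=\rho$, \eqref{tagged} is an SDE in $\R^{dk}$ whose drift is bounded by $Cs^{-1/2}$. We claim that it determines the law of $\bar Y_t$. Let $\pi_s$ and $\pi_s'$ be the laws at time $s$ of two solutions, and let $\Theta(s)$ be the total variation norm of $\pi_s-\pi_s'$. After any positive time the drift is bounded, so both laws evolve by the same Markov kernel. Hence $\Theta$ is nonincreasing.

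Suppose that $\Theta_0:=\Theta(0+)>0$. Since $|\bar Y_s-\bar a|\le C\sqrt s+\sqrt2|\bar B_s|$, there is $R$ such that, for all $s$, both laws give mass at most $\Theta_0/8$ to the complement of $U_s=B(\bar a,R\sqrt s)$. For small $s$, the positive and negative parts of $\pi_s-\pi'_s$ then each give mass at least $\Theta_0/8$ to $U_s$. By scaling and Aronson's lower bound \cite{A}, the transition kernel from time $s$ to time $2s$, started in $U_s$, dominates $c_R$ times the uniform distribution on $U_s$. Therefore $\Theta(2s)\le\Theta(s)-c_R\Theta_0/4$. This is impossible as $s\downarrow0$, and the claim follows.

The case $k=1$ gives existence for \eqref{mv} and uniqueness of the law of $Y_t$. Independent solutions of \eqref{mv} started at $a_1,\dots,a_k$ together solve \eqref{tagged}. So the law of $\bar X_t$ converges weakly to the product of the corresponding one-particle laws.

Step 4 (\emph{Uniform convergence}). By Theorem~\ref{thm1}(i),(iii) and Corollary~\ref{cor1}, the functions $v_{\eps_N}(t,x,\cdot)$ are equicontinuous and have a common Gaussian majorant. They therefore form a relatively compact set in the uniform norm. Since $\varphi^{(k)}_{t,\eps_N}\to1$ in $L^1_{\rm loc}$, each of their limit points is a continuous density of the law found in Step 3. This ends the proof. \hfill\qed

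\appendix

\section{Fixed number of particles, and necessity of the assumptions}\label{app}

In this appendix the constants may depend on $N$, but not on $\eps$. We first recall how Theorem~A applies to the full system, as pointed out in \cite{BK,BKM}. Let $\nu<2d$. The weight $\psi_\eps$ is the geometric mean of the $N$ weights $\prod_{j\ne i}|z_j-z_i|_\eps^{-\nu/2}$, each of which is a tensor product in suitable linear coordinates. Hence $\psi_\eps\in A_1(\R^{dN})$ uniformly in $\eps$.

On $B(y,1)$ we have $|z_i-z_j|_\eps\le C|y_i-y_j|_{\eps+1}$. The reverse inequalities hold, for all pairs at once, at some point of this ball. So $\int_{B(y,1)}\psi_\eps$ is comparable to $\psi_{\eps+1}(y)$, and Theorem~A gives
\begin{equation}\label{full}
 c\,e^{-C|x-y|^2}\varphi_{1,\eps}(y)\le p_\eps(1,x,y)\le Ce^{-c|x-y|^2}\varphi_{1,\eps}(y).
\end{equation}

\subsection{Proof of Theorem \ref{thm1} for $N<N_0$}
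For bounded $N$, (ii) follows from (i). The lower bound in (i) follows by integrating \eqref{full}, since $\varphi_{1,\eps}\ge\varphi^{(k)}_{1,\eps}$.

For the upper bound, let $I=\{1,\dots,k\}$ and $l=N-k$. Let $\mathcal E$ be the set of pairs of labels that meet $J$, so that $|\mathcal E|=l(N+k-1)/2$. For $e=\{i,j\}$ put $w_e=(1+|y_i-y_j|_\eps^{-2})^{1/2}$. Condition \eqref{cond} says that
\[
 a:=\frac{\nu(N+k-1)}{2N}<d .
\]
Define a random tree $\mathcal T\subset\mathcal E$ with $l$ edges as follows. Choose $i\in I$ and $j\in J$ uniformly. With probability $l/(N+k-1)$, join $j$ to $i$ and to all other elements of $J$. Otherwise, join $i$ to all elements of $J$. A pair inside $J$ belongs to $\mathcal T$ with probability $2/(N+k-1)$. By symmetry and by counting edges, so does every other pair in $\mathcal E$. Jensen's inequality gives
\[
 \frac{\varphi_{1,\eps}}{\varphi^{(k)}_{1,\eps}}=\prod_{e\in\mathcal E}w_e^{\nu/N}
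 =\exp\Bigl(\E\log\prod_{e\in\mathcal T}w_e^a\Bigr)\le\E\prod_{e\in\mathcal T}w_e^a .
\]
We integrate each product against $e^{-c|x_J-y_J|^2}dy_J$, starting from the leaves of the tree. Since $a<d$, every integration contributes a bounded factor. So \eqref{full} gives the upper bound. \hfill\qed

\subsection{Necessity}

\begin{proposition}\label{sharp}
In each of the following cases, there is no constant $C$ for which the upper bound in Theorem~\ref{thm1}(i) holds for all $\eps>0$ and $t>0$, even for $x=0$:
\begin{enumerate}[label=(\alph*)]
\item $\nu<2d$, $N>k$, and \eqref{cond} fails;
\item $\nu\ge2d$, $k=2$ and $N>\nu/d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{full},
\[
 v_\eps(1,0,0)\ge c\int_{|y_J|<1}\ \prod_{\{i,j\}\in\mathcal E}|y_i-y_j|_\eps^{-\nu/N}\Big|_{\bar y=0}\,dy_J .
\]
For $\eps=0$ the integrand is homogeneous of degree $-al\le-dl$ on $\R^{dl}$. So the integral tends to infinity as $\eps\downarrow0$.

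(b) By It\^o's formula,
\[
 \frac1N\sum_{i<j}\E|X^i_1-X^j_1|^2=2d(N-1)-\frac{2\nu}N\sum_{i<j}\int_0^1\E\frac{|X^i_s-X^j_s|^2}{|X^i_s-X^j_s|^2+\eps}\,ds .
\]
Suppose that the upper bound holds. Since $\nu/N<d$, for each $s>0$ we have $\Prob(|X^i_s-X^j_s|<r)\to0$ as $r\downarrow0$, uniformly in $\eps$. Then, as $\eps\downarrow0$, the left-hand side stays bounded away from zero, while the right-hand side tends to $(N-1)(2d-\nu)\le0$. This is a contradiction.
\end{proof}

\end{document}
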